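\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Spec}{\operatorname{Spec}}
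\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\s}{\subseteq}
\newcommand{\too}{\longrightarrow}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\oR}{\overline{R}}

\begin{document}

\title[Lagrangian relations between Grothendieck--Springer TQFTs]{Lagrangian relations between Grothendieck--Springer TQFTs,\\ on and off the regular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30 (primary); 53D20, 17B35 (secondary)}
\keywords{Grothendieck--Springer resolution, Moore--Tachikawa variety, Lagrangian relation, shift of argument algebra}

\begin{abstract}
Crooks and Mayrand associate a two-dimensional TQFT to each partial Grothendieck--Springer resolution of a complex semisimple Lie algebra. They relate its symplectic varieties to the open Moore--Tachikawa varieties by immersed Lagrangians. We prove that any two of their TQFTs are joined by smooth, closed, embedded Lagrangian relations, and that these relations respect gluing and chains of parabolic subgroups.

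We then pass from the regular locus to the full Moore--Tachikawa schemes. For nested parabolic subgroups, we determine the closure of the relation whenever the genus-zero cobordism has at most one incoming or at most one outgoing circle. In the Borel case this closure is smooth, and it makes the Grothendieck--Springer stack a commutative monoid over the Cartan subalgebra. The range is sharp: for all other genus-zero cobordisms the closure is singular, and no extension of the relations respects every gluing. All results have multiplicative counterparts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Let $G$ be a connected complex semisimple group with Lie algebra $\g$. Moore and Tachikawa \cite{MT} predicted a two-dimensional topological quantum field theory (TQFT) that sends the circle to $G$ and cobordisms to affine Hamiltonian varieties. Ginzburg and Kazhdan \cite{GK2} obtain its genus-zero values as affinizations of smooth symplectic varieties, the \emph{open Moore--Tachikawa varieties}; see also \cite{BFN,CM2}. We call these affinizations the \emph{Moore--Tachikawa schemes}.

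Fix a Borel subgroup $B\s G$. Each conjugacy class $\mathcal C$ of parabolic subgroups has a unique \emph{standard} member $P\supseteq B$, and determines the partial Grothendieck--Springer resolution $\g_P\coloneqq G\times_P\p\too\g$. Crooks and Mayrand \cite{CM} integrate $\g_P$ to a symplectic groupoid and construct a TQFT from the regular part of that groupoid. The value of this TQFT on the genus-zero cobordism from $m$ circles to $n$ circles is a symplectic variety. It is denoted $(T^*G)^{m,n}_{\mathcal C}$ in \cite{CM}, and $X_P^{m,n}$ here. The $X_G^{m,n}$ are the open Moore--Tachikawa varieties.

Crooks and Mayrand raise the problem of comparing the $X_P^{m,n}$ as $P$ varies. Their Main Theorem 3 gives an immersed Lagrangian relation from $X_P^{m,n}$ to $X_G^{m,n}$. It treats one cobordism at a time, involves only the regular locus, and has no multiplicative version. Ideally, the relations would be smooth and embedded, would compare any two parabolic subgroups, would commute with gluing, and would keep these properties on the full Moore--Tachikawa schemes. We prove all of this on the regular locus. Off the regular locus it fails as stated, and for nested parabolic subgroups we find the exact range of $(m,n)$ in which the relations acquire no new singularities.

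\subsection{Main results}
Throughout, $(m,n)\neq(0,0)$, and $X^-$ denotes $X$ with the opposite symplectic form. Two relations are \emph{strongly composable} if their fiber product is transverse and embeds into the product of the two outer varieties.

\begin{mtheorem}\label{A}
For any two standard parabolic subgroups $P$ and $Q$, there is an explicit smooth, irreducible, closed, $G^{m+n}$-stable Lagrangian subvariety
$$R_{PQ}^{m,n}\s X_P^{m,n}\times(X_Q^{m,n})^-.$$
These subvarieties have the following properties.
\begin{itemize}
\item[\textup{(i)}] If $P\s Q$, then $R^{m,n}_{PQ}$ is birational to $X_P^{m,n}$ and finite flat over $X_Q^{m,n}$. For $Q=G$, it is the relation of \cite[Main Theorem 3]{CM}.
\item[\textup{(ii)}] If $P\s Q\s Q'$, then $R^{m,n}_{PQ}$ and $R^{m,n}_{QQ'}$ are strongly composable, with composite $R^{m,n}_{PQ'}$.
\item[\textup{(iii)}] Gluing $R_{PQ}^{m,n}$ to $R_{PQ}^{m',n'}$ along one circle gives $R_{PQ}^{m+m'-1,\,n+n'-1}$, provided that a boundary circle remains.
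\end{itemize}
\end{mtheorem}

Gluing is defined in Subsection \ref{ss:gluing}. We also answer the question on strong composability left open in \cite[Subsection 7.2]{CM}; see Remark \ref{r:question}.

We next remove the restriction to regular elements. Let $\hX_P^{m,n}$ be the affinization of $X_P^{m,n}$ relative to its moment map to $\g_P^{m+n}$. Then $\hX_G^{m,n}$ is the Moore--Tachikawa scheme, $\hX_B^{m,n}=X_B^{m,n}$, and $\hX_P^{1,1}$ is the entire symplectic groupoid of $\g_P$. Let $\oR_{PQ}^{m,n}$ be the closure of $R_{PQ}^{m,n}$ in $\hX_P^{m,n}\times\hX_Q^{m,n}$. We do not assume these schemes to be of finite type.

\begin{mtheorem}\label{B}
Suppose that $P\s Q$ and $\min(m,n)\leq1$.
\begin{itemize}
\item[\textup{(i)}] The closure $\oR_{PQ}^{m,n}$ is the affinization of $R_{PQ}^{m,n}$ relative to $\g_P^{m+n}$. In particular, it is normal.
\item[\textup{(ii)}] It is smooth at a point if and only if $\hX_P^{m,n}$ is smooth at the image of that point. In particular, $\oR_{BQ}^{m,n}$ is a smooth variety.
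\item[\textup{(iii)}] If $Q\s Q'$, then $\oR^{m,n}_{PQ}\times_{\hX^{m,n}_Q}\oR^{m,n}_{QQ'}$ maps isomorphically onto $\oR^{m,n}_{PQ'}$.
\item[\textup{(iv)}] The closures $\oR_{PQ}^{m,1}$ satisfy the gluing law if and only if the schemes $\hX_P^{m,1}$ do.
\end{itemize}
\end{mtheorem}

Part (ii) says that the singularities of $\hX_Q^{m,n}$ do not affect the relation. The gluing law in (iv) says that gluing is an affine quotient; see Subsection \ref{ss:law}. For $\hX_P^{m,1}$, it is the usual gluing law for the Moore--Tachikawa schemes of the Levi factor of $P$, for which see \cite{GK2,BFN,CM2}. It holds trivially if $P=B$.

In the Borel case, the pair of pants equips the whole stack $[\g_B/G]=[\mathfrak b/B]$ with a commutative and associative multiplication over the Cartan subalgebra. The invertible objects are exactly the regular elements of $\g$ that lie in $\mathfrak b$; see Corollary \ref{c:monoid}. Our third result shows that the restrictions on cobordisms in Main Theorem \ref{B} are necessary.

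\begin{mtheorem}\label{C}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] If $P\subsetneq Q$ and $m,n\geq2$, then $\oR_{PQ}^{m,n}$ has a singular point lying over the smooth variety $X_P^{m,n}$.
\item[\textup{(ii)}] If $P\neq G$, then there are no $G^2$-stable subsets of $\hX_P^{0,2}\times_{\g^2}\hX_G^{0,2}$ and $\hX_P^{2,0}\times_{\g^2}\hX_G^{2,0}$ whose gluing along one circle is the cylinder relation $\oR_{PG}^{1,1}$.
\end{itemize}
\end{mtheorem}

Several ingredients come from earlier work. Comparing the regular centralizers of a group with those of a Levi factor goes back to Ng\^o \cite{Ngo} in the Borel case. Ginzburg--Kazhdan \cite{GK} and Gannon \cite{Gan} use this comparison to describe functions on $T^*(G/U_P)$. The shifted Lagrangian correspondence that underlies our relations on the circle is due to Safronov \cite{Saf}. The main input for Main Theorem \ref{B} is a theorem of Feigin--Frenkel--Rybnikov \cite{FFR}, which puts commutative ring structures on irreducible representations. In families, these rings are the big algebras of Hausel \cite{Hau}. We combine them with a device from the local structure theorem of Brion--Luna--Vust \cite{BLV}, in the form given by Knop \cite{Knop}.

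\subsection{Multiplicative counterparts}
For simply-connected $G$, Crooks and Mayrand also construct TQFTs from the maps $G\times_PP\too G$, but no relations between them. All three Main Theorems hold for these TQFTs; see Theorem \ref{t:mult}. The case $Q=G$ concerns the multiplicative open Moore--Tachikawa varieties of B\u{a}libanu--Mayrand \cite{BM}, in the version used in \cite{CM}, and their affinizations.

\subsection{Organization}
Section \ref{s:varieties} describes the varieties $X_P^{m,n}$, and Section \ref{s:regular} proves Main Theorem \ref{A}. In Section \ref{s:splitting}, we use shift of argument algebras to trivialize a certain unipotent torsor. Main Theorems \ref{B} and \ref{C} are proved in Sections \ref{s:closures} and \ref{s:sharp}, respectively. Section \ref{s:mult} treats the multiplicative case.

\section{The varieties of Crooks and Mayrand}\label{s:varieties}
This section puts the constructions of \cite{CM} in a form suited to changing the parabolic subgroup. Subsections \ref{ss:conv} and \ref{ss:reg} fix conventions and collect facts about regular elements. The varieties and their gluing maps appear in Subsections \ref{ss:X} and \ref{ss:gluing}.

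\subsection{Conventions}\label{ss:conv}
The base field is $\IC$. We fix a maximal torus $T\s B$ of dimension $\ell$, and write $N\coloneqq m+n$. All parabolic subgroups are standard. The unipotent radical of $P$ is $U_P$, and $L_P\coloneqq P/U_P$ is identified with the Levi subgroup containing $T$. Fraktur letters denote Lie algebras. If $Y$ is a scheme over a given base, then $Y^{[N]}$ is its $N$-th fiber power.

The \emph{relative affinization} of a morphism of varieties $f:X\too Y$ is $\Spec_Y(f_*\cO_X)$. It commutes with flat base change. An open subset is \emph{big} if its complement has codimension at least two. On a smooth variety, functions and sections of affine morphisms extend uniquely from big open subsets.

\subsection{Regular elements}\label{ss:reg}
Set $\fc_P\coloneqq\Spec\cO(\fl_P)^{L_P}$, and let $\chi_P:\g_P\too\fc_P$ be the natural map. We use the following classical facts \cite{Kos}. The variety $\fc_P$ is smooth of dimension $\ell$, and $\fc_P\too\fc_Q$ is finite and flat for $P\s Q$. The map $\fl_P\too\fc_P$ is flat, and it is smooth on the regular locus. The regular elements in each fiber form a single dense orbit. A regular element lies in only finitely many parabolic subalgebras.

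Let $P\s Q$, and write $\pi:\g_P\too\g_Q$ for the natural proper map. Call $x\in\p$ \emph{$Q$-regular} if its image in $\fl_Q$ is regular. Let $\g_P^Q\s\g_P$ be the open set of points $[g:x]$ for which $x$ is $Q$-regular. Call a point of $\fc_P$ \emph{$Q$-generic} if its image in $\fc_Q$ is the class of a regular semisimple element.

\begin{lemma}\label{l:reg}
Suppose that $P\s Q\s Q'$.
\begin{itemize}
\item[\textup{(i)}] We have $\g_P^{Q'}\s\g_P^Q$, and these sets are big in $\g_P$.
\item[\textup{(ii)}] The map $(\pi,\chi_P):\g_P^Q\too\g_Q^Q\times_{\fc_Q}\fc_P$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1(ii)]{CM}, $x$ is $Q$-regular if and only if $x+\fu_Q$ contains a $G$-regular element. This gives the inclusion, as $\fu_{Q'}\s\fu_Q$. It also shows that $\g_P^G$ is dense in every fiber of the flat map $\chi_P$. Since $\g_P^G$ contains the fibers over $G$-generic points, it is big.

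The target in (ii) is smooth over $\fc_P$. The map is proper and quasi-finite, and it is an isomorphism over the $Q$-generic points. Zariski's main theorem now gives (ii).
\end{proof}

\subsection{The varieties $X_P^{m,n}$}\label{ss:X}
For $P\s Q$, define
$$\cG_{PQ}\coloneqq\{(g,x,g',x')\in(G\times\p)^2:x-x'\in\fu_Q\}\big/\{(p,p')\in P^2:pU_Q=p'U_Q\}.$$
This is a groupoid over $\g_P$, with source $[g:x]$ and target $[g':x']$. The groupoid $\cG_P\coloneqq\cG_{PP}$ is the symplectic groupoid $(T^*G)_{\mathcal C}$ of \cite{CM}. Its form is induced by the difference of the forms on two copies of $G\times_{U_P}\p=T^*(G/U_P)$.

Fix a Kostant slice $\Kos\s\g$, and let $S_P\s\g_P$ be its preimage. By Lemma \ref{l:reg}(ii), $\chi_P$ identifies $S_P$ with $\fc_P$. Let $Y_P\s\cG_P$ consist of the arrows with target in $S_P$, and let $J_P$ be the restriction of $\cG_P$ to $S_P$. Then $J_P$ is a smooth commutative affine group scheme over $S_P$, and the source map $Y_P\too\g_P^P$ is a $J_P$-torsor \cite[Proposition 6.3 and Theorem 6.4]{CM}. The fibers over $s=[h:x]\in S_P$ are
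\begin{equation}\label{e:fibers}
Y_{P,s}=G\times_{U_P}(x+\fu_P)\quad\text{and}\quad J_{P,s}=\{p\in P:\Ad_p(x)\in x+\fu_P\}/U_P,
\end{equation}
and the action is $[g:y]\cdot[p]=[gp:\Ad_{p^{-1}}(y)]$. We have
$$X_P^{m,n}=Y_P^{[N]}/J_P^{m,n},\quad\text{where}\quad J_P^{m,n}\coloneqq\{j\in J_P^{[N]}:j_1\cdots j_m=j_{m+1}\cdots j_N\}.$$
The pullback of the symplectic form to $Y_P^{[N]}$ is the sum of the forms of the first $m$ factors, minus those of the last $n$. This is the description in \cite[Subsection 3.3]{CM}, after inverting the last $n$ arrows. Interchanging $m$ and $n$ only changes the sign of the form.

We call the $N$ source maps $X_P^{m,n}\too\g_P$ the \emph{legs}. The first $m$ are \emph{inputs}, and the others are \emph{outputs}. Both $G$ and $\cG_P$ act at each leg. Together, the legs make $X_P^{m,n}$ a $J_P$-torsor over $(\g_P^P)^{[N]}$. Hence $X_P^{m,n}$ is smooth over $S_P$, and its dimension $N\dim G-(N-2)\ell$ is independent of $P$. It also follows that $X_P^{m,n}$ is the open subset of $\hX_P^{m,n}$ on which all legs lie in $\g_P^P$. We often omit the superscript $(m,n)$.

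\subsection{Gluing}\label{ss:gluing}
Choose an output of $X_P=X_P^{m,n}$ and an input of $X_P'=X_P^{m',n'}$. Set $(m'',n'')\coloneqq(m+m'-1,n+n'-1)$, assumed nonzero, and $X_P''\coloneqq X_P^{m'',n''}$. Form $X_P\times_{\g_P}X_P'$ using the chosen legs. A point of it can be represented by two tuples with the same entry $y_*\in Y_P$ in the chosen places, and such representatives form a torsor under $J_P^{m'',n''}$. Deleting $y_*$ therefore defines a smooth surjection
$$\gamma:X_P\times_{\g_P}X_P'\too X_P''.$$
Its fibers are the orbits of $\cG_P$, acting diagonally at the chosen legs. This is the composition law of the TQFT.

The \emph{gluing} of subsets $\Lambda\s X_P\times X_Q$ and $\Lambda'\s X'_P\times X'_Q$ is the set of pairs $(\gamma(a,a'),\gamma(b,b'))$, where $(a,b)\in\Lambda$ and $(a',b')\in\Lambda'$ are such that both entries are defined.

\section{Lagrangian relations on the regular locus}\label{s:regular}
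Subsection \ref{ss:rho} constructs a comparison morphism for each inclusion of parabolic subgroups. In Subsection \ref{ss:proofA}, we define $R_{PQ}$ as a fiber product of two such morphisms and prove Main Theorem \ref{A}.

\subsection{The comparison morphisms}\label{ss:rho}
Let $P\s Q$. There are evident groupoid morphisms $\cG_P\longleftarrow\cG_{PQ}\too\cG_Q$. The second one and the target map give an isomorphism $\cG_{PQ}\cong\cG_Q\times_{\g_Q}\g_P$, because both sides have fiber $G\times_{U_Q}(x'+\fu_Q)$ over $[g':x']$. We have $\pi^{-1}(S_Q)=S_P$. The arrows of $\cG_{PQ}$ with target in $S_P$ thus form $Y_Q\times_{S_Q}S_P$, and the restriction of $\cG_{PQ}$ to $S_P$ is $J_Q\times_{S_Q}S_P$.

The first morphism now gives a homomorphism $J_Q\times_{S_Q}S_P\too J_P$ and an equivariant map $Y_Q\times_{S_Q}S_P\too Y_P$. In terms of \eqref{e:fibers}, the latter is the natural map
\begin{equation}\label{e:rho}
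G\times_{U_Q}(x+\fu_Q)\too G\times_{U_P}(x+\fu_P).
\end{equation}
Applying it to each entry, we obtain a $G^N$-equivariant $S_P$-morphism
$$\rho_{PQ}:X_Q\times_{S_Q}S_P\too X_P.$$
By construction, these morphisms commute with gluing and intertwine the actions of $\cG_{PQ}$ and $\cG_P$ at each leg. They also satisfy $\rho_{PQ}\circ(\rho_{QQ'}\times\mathrm{id})=\rho_{PQ'}$ for $Q\s Q'$.

\begin{lemma}\label{l:rho}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] If $P\s Q$, then $\rho_{PQ}$ is an isomorphism over the $Q$-generic points of $S_P$.
\item[\textup{(ii)}] The symplectic forms of $X_P$ and $X_G$ have the same pullback to $X_G\times_{S_G}S_P$.
\item[\textup{(iii)}] Let $P$ and $Q$ be arbitrary, and set $O\coloneqq P\cap Q$. The restrictions of $\rho_{OP}$ and $\rho_{OQ}$ to the fibers over any $s\in S_O$ are transverse maps to $X_{O,s}$.
\end{itemize}
\end{lemma}

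\begin{proof}
If $s=[h:x]$ is $Q$-generic, then $U_P/U_Q$ acts simply transitively on $(x+\fu_P)/\fu_Q$. Hence \eqref{e:rho} is an isomorphism. The fiber of $J_Q$ is a maximal torus of $P/U_Q$, and it maps isomorphically onto the maximal torus $J_{P,s}\s L_P$. This proves (i).

Let $(E,\omega)$ be a Hamiltonian $G$-space with action map $\mathrm{act}:G\times E\too E$. Invariance of $\omega$ and the moment map condition show that $\mathrm{act}^*\omega-\mathrm{pr}_E^*\omega$ is the pullback of a form on $G\times\g$ that does not depend on $E$. Take $E=G\times_{U_P}\p$ and $E=G\times\g$. It follows that the forms of $\cG_P$ and $\cG_G$ have the same pullback to $\cG_{PG}=G\times\g_P$; compare \cite[Subsection 7.1]{CM}. This implies (ii).

For (iii), write $s=[h:x]$. By \eqref{e:fibers}, $X_{O,s}$ is the quotient of $(G\times(x+\fu_O))^N$ by a subgroup of $O^N$. This subgroup preserves the distribution $(TG\times\fu_P)^N$, since $O$ normalizes $\fu_P$. The image $D_P$ of that distribution is thus a well-defined subspace of each tangent space of $X_{O,s}$. By \eqref{e:rho}, it is the image of the fiberwise differential of $\rho_{OP}$. The same holds for $Q$. Inspecting roots gives $\fu_O=\fu_P+\fu_Q$, so $D_P+D_Q$ is the whole tangent space.
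\end{proof}

\subsection{Proof of Main Theorem \ref{A}}\label{ss:proofA}
Set $O\coloneqq P\cap Q$, and use $\rho_{OP}$ and $\rho_{OQ}$ to define
$$R_{PQ}\coloneqq(X_P\times_{S_P}S_O)\times_{X_O}(X_Q\times_{S_Q}S_O).$$
The map $G/O\too G/P\times G/Q$ is a closed embedding, and $S_O$ is closed in $G/O\times\Kos$. Hence $S_O\too S_P\times S_Q$ is a closed embedding. Since $X_O$ is separated, $R_{PQ}$ is a closed subscheme of $X_P\times X_Q$. It is $G^N$-stable.

By Lemma \ref{l:rho}(iii), $R_{PQ}$ is smooth over $S_O$ and has dimension $\dim X_P$. Its part over the $G$-generic points is therefore dense. By Lemma \ref{l:rho}(i), the map
$$(\rho_{PG},\rho_{QG}):X_G\times_{S_G}S_O\too R_{PQ}$$
is an isomorphism over those points. Its source is a quotient of $G^N\times S_O$, so $R_{PQ}$ is irreducible. Lemma \ref{l:rho}(ii) shows that $R_{PQ}$ is isotropic, and hence Lagrangian.

We now prove (i). If $P\s Q$, then $R_{PQ}=X_Q\times_{S_Q}S_P$. This is finite flat over $X_Q$, and birational to $X_P$ by Lemma \ref{l:rho}(i). The relation in \cite[Subsection 7.2]{CM} is a set-theoretic composite $\Lambda^{m,n}\circ\Gamma_{\mathcal C}^{m,n}\circ\Lambda_{\mathcal C}^{m,n}$. Its outer factors are the graphs of $Y_G^{[N]}\too X_G$ and $Y_P^{[N]}\too X_P$. Its middle factor is $(Y_G\times_{S_G}S_P)^N\s Y_P^N\times Y_G^N$. The composite is thus the image of $Y_G^{[N]}\times_{S_G}S_P$ in $X_P\times X_G$, which is $R_{PG}$.

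For (ii), the image of the differential of $R_{PQ}\too X_Q$ contains the tangent space to the fiber of $X_Q\too S_Q$. The map $R_{QQ'}\too S_Q$ is smooth. The two maps to $X_Q$ are therefore transverse. Their fiber product is $X_{Q'}\times_{S_{Q'}}S_P$, which embeds into $X_P\times X_{Q'}$ as $R_{PQ'}$.

For (iii), use primes as in Subsection \ref{ss:gluing}. Since $\g_O$ embeds into $\g_P\times\g_Q$, we must show that gluing maps $R_{PQ}\times_{\g_O}R_{PQ}'$ onto $R_{PQ}''$. It maps into $R_{PQ}''$ because the comparison morphisms commute with gluing. If $P\s Q$, then Lemma \ref{l:reg}(ii) identifies this map with the base change of $\gamma:X_Q\times_{\g_Q}X_Q'\too X''_Q$ along $S_P\too S_Q$. It is therefore surjective.

In general, take $(r_1,r_2)\in R''_{OP}\times_{X''_O}R''_{OQ}=R''_{PQ}$. Lift $r_1$ to $R_{OP}\times_{\g_O}R_{OP}'$ and $r_2$ to $R_{OQ}\times_{\g_O}R_{OQ}'$. The images of the lifts in $X_O\times_{\g_O}X_O'$ lie in one fiber of $\gamma$, so they differ by an arrow $(g,x,g',x')$ of $\cG_O$. Choose $x''$ with $x-x''\in\fu_P$ and $x''-x'\in\fu_Q$. The arrow is the product of $(g,x,g,x'')$ and $(g,x'',g',x')$, which come from $\cG_{OP}$ and $\cG_{OQ}$, respectively. Moving the two lifts along these arrows makes their images equal, and does not change $r_1$ or $r_2$. This gives a preimage of $(r_1,r_2)$. \qed

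\begin{remark}\label{r:question}
The end of \cite[Subsection 7.2]{CM} states that $\Lambda^{m,n}$ and $\Gamma_{\mathcal C}^{m,n}$ are composable, and leaves open whether they are strongly composable. Their fiber product is $G^N\times S_P^{[N]}$, where the fiber power is taken over $S_G$. Suppose that $P\neq G$ and $N\geq2$. Then $S_P^{[N]}$ is reducible, as the diagonal is one of its components. Every component contains the unique point over the nilpotent element of $\Kos$. The fiber product is thus singular, and these two relations are not even transverse. The proof above does not use their composability.
\end{remark}

\section{A splitting from shift of argument algebras}\label{s:splitting}
We now prepare to take closures. Subsection \ref{ss:models} gives local models for $R_{PQ}$ and its closure. Subsection \ref{ss:comult} constructs a comultiplication on a highest weight module, which is used in Subsection \ref{ss:split} to split these models when $n=1$.

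Fix $P\s Q$, write $R=R_{PQ}$, and set
$$M\coloneqq L_Q,\qquad K\coloneqq P/U_Q,\qquad L\coloneqq L_P,\qquad U\coloneqq U_P/U_Q.$$
Thus $K=U\rtimes L$ is a parabolic subgroup of $M$. An element of $\fk$ is called \emph{regular} if it is regular in $\fm$. Let $\hR$ be the affinization of $R$ relative to $\g_P^N$.

\subsection{Local models}\label{ss:models}
A \emph{chart} is an \'etale map $S\too S_P$ from an irreducible affine variety, together with a lift $S\too G\times\p$ of $S\too\g_P$. We write $\kappa:S\too\p$ for the second component of the lift, and also for its images in $\fk$, $\fm$, and $\fl$. Zariski-open charts cover $S_P$. Conversely, let $\kappa:S\too\p$ be any map over $\fc_P$ with $G$-regular values. It comes from a chart \'etale-locally on $S$, because $G\times S_P\too\g_P^G$ is smooth and surjective.

Fix a chart. For $H\in\{L,K,M\}$, let $J_H\s H\times S$ be the centralizer of $\kappa$. Then $J_L$ is the pullback of $J_P$, while $J_K=J_M$ is the pullback of $J_Q$. For $H\in\{L,K\}$, the map $(h,s)\mapsto(\Ad_h\kappa(s),s)$ makes $H\times S$ a $J_H$-torsor over the regular locus of $\h\times_{\fc_P}S$. This follows by restricting the torsors $Y_P\too\g_P^P$ and $Y_Q\times_{S_Q}S_P\too\g_P^Q$ to the base point of $G/P$. Define
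$$W_H\coloneqq(H^N\times S)/J_H^{m,n}\quad\text{and}\quad\hW_H\coloneqq\Spec\cO(W_H).$$
These have $N$ legs with values in $\h$. There are natural maps $W_L\longleftarrow W_K\too W_M$.

Let $X_{P,\circ}$ and $R_\circ$ result from base changing to $S$ and taking the fiber over the base point of $(G/P)^N$. Define $X_{Q,\circ}$ in the same way, using $S\too S_Q$ and $(G/Q)^N$. No information is lost, since for example $R\times_{S_P}S=G^N\times_{P^N}R_\circ$. Sending a point $[q:y]$ of \eqref{e:fibers} to the class of $q$ and the element $\Ad_q(y)$ gives
\begin{equation}\label{e:models}
X_{P,\circ}=W_L\times_{\fl^N}\p^N,\qquad R_\circ=W_K\times_{\fk^N}\p^N,\qquad X_{Q,\circ}=W_M\times_{\fm^N}\q^N.
\end{equation}
Each of these is the product of $W_H$ with a vector space. By flat base change, \eqref{e:models} remains true with hats on $X$, $R$, and $W$. The closure $\oR$ lies in $\hX_P\times_{\g_Q^N}\hX_Q$, which is affine over $(G/P)^N$. Consequently,
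\begin{equation}\label{e:closure}
\oR_\circ=\Spec(C)\times_{\fk^N}\p^N,
\end{equation}
where $C\s\cO(W_K)$ is the subalgebra generated by the images of $\cO(W_L)$ and $\cO(W_M)$.

Let $\lambda$ be the determinant of the action of $K$ on $\fu$. It is a dominant weight of $M$, and the simple coroots of $M$ on which it vanishes are exactly those of $L$. It gives an invertible function
\begin{equation}\label{e:eps}
\epsilon:W_L\too\IC^\times,\qquad[l_1,\dots,l_N,s]\mapsto\lambda(l_1\cdots l_m)\,\lambda(l_{m+1}\cdots l_N)^{-1}.
\end{equation}

\subsection{A comultiplication}\label{ss:comult}
We use the following form of a theorem of Feigin, Frenkel, and Rybnikov.

\begin{theorem}[\cite{FFR}]\label{t:FFR}
Let $H$ be a connected reductive group and $E$ a finite-dimensional $H$-module. There is a set $\mathcal B$ of $H$-equivariant polynomial maps $\h\too\End(E)$ with the following properties. For every $x\in\h$, the operators $b(x)$, $b\in\mathcal B$, commute. For every regular $x$, the unital algebra that they generate has a cyclic vector in $E$.
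\end{theorem}

For $\h$ simple and $E$ irreducible, $\mathcal B$ is the image of the commutative subalgebra of $(U(\h)\otimes S(\h))^H$ constructed in \cite{Ryb,FFT}. The value of that subalgebra at $x$ is the quantum shift of argument algebra, and cyclicity is \cite[Theorem B and Corollary 3]{FFR}; see also \cite[Theorem 2.1]{Hau}. The general case follows by taking tensor products over the simple factors of $\h$, and then taking direct sums and adjoining the projections to the summands.

Let $V$ be the irreducible $M$-module with a highest weight vector $v$ of weight $\lambda$. Let $\xi\in V^*$ be the weight vector with $\xi(v)=1$. Then $kv=\lambda(k)v$ for $k\in K$, and $\xi\circ l=\lambda(l)\xi$ for $l\in L$.

\begin{lemma}\label{l:Delta}
After shrinking $S$ around any given point, there is a morphism $\Delta:S\too\Hom(V,V^{\otimes m})$ such that
$$\Delta_s(v)=v^{\otimes m}\quad\text{and}\quad\Delta_s\circ(j_1\cdots j_m)=(j_1\otimes\cdots\otimes j_m)\circ\Delta_s$$
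for all $s\in S$ and $j_1,\dots,j_m\in J_{M,s}$.
\end{lemma}

\begin{proof}
For $m=0$, take $\Delta_s=\xi$. Now let $m\geq1$, and apply Theorem \ref{t:FFR} to $M$ and $V^*$. The maps $b\circ\kappa$ generate a commutative $\cO(S)$-algebra $\mathcal A\s\cO(S)\otimes\End(V^*)$. Choose $w\in V^*$ that is cyclic at the given point. After shrinking $S$, the map
$$\mathcal A\too\cO(S)\otimes V^*,\qquad a\mapsto aw$$
is surjective. It is then also injective, since $\mathcal A$ is commutative and acts faithfully. We obtain a family of commutative ring structures on $V^*$, parametrized by $S$ and with unit $w$.

An element $j\in J_{M,s}$ commutes with every $b(\kappa(s))$, by equivariance. It therefore acts on $V^*$ as multiplication by $jw$. Let $\Delta_s$ be the transpose of the $m$-fold product $(V^*)^{\otimes m}\too V^*$. Then $\Delta_s$ satisfies the second identity. It is injective because the product is surjective.

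If $s$ is $Q$-generic, then $J_{M,s}$ is a maximal torus of $K$, and $v$ spans one of its weight spaces. The second identity then forces $\Delta_s(v)\in\IC v^{\otimes m}$. By density, $\Delta_s(v)=c(s)v^{\otimes m}$ for all $s$, with $c\in\cO(S)$. Injectivity shows that $c$ vanishes nowhere. Replace $\Delta$ with $\Delta/c$.
\end{proof}

\subsection{The splitting}\label{ss:split}
We identify $K/L$ with $U$.

\begin{proposition}\label{p:split}
Suppose that $n=1$. After shrinking $S$ around any given point, there is a morphism $\sigma:W_K\too K/L=U$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] It is equivariant for the action of $K$ at the output, and invariant for the action of $L$ at each input.
\item[\textup{(ii)}] Together with the inputs and the map to $W_L$, it identifies $W_K$ with the open subset of
$$(W_L\times_{\fl^m}\fk^m)\times U$$
on which all inputs are regular. This subset is big.
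\item[\textup{(iii)}] We have $\hW_K\cong\hW_L\times\fu^m\times U$ and $C=\cO(W_K)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:Delta}, there is a well-defined morphism
$$\phi:W_M\too V^*,\qquad[g_1,\dots,g_{m+1},s]\mapsto\xi^{\otimes m}\circ(g_1\otimes\cdots\otimes g_m)\circ\Delta_s\circ g_{m+1}^{-1}.$$
On $W_K$, we have $\phi(v)=\epsilon$. Define $\sigma:W_K\too\fm^*$ by
$$\langle\sigma,x\rangle\coloneqq\epsilon^{-1}\phi(xv),\qquad x\in\fm.$$
Its values lie in the affine space $\{\eta\in\fm^*:\eta|_{\fk}=\mathrm d\lambda\}$. An invariant form identifies this space with $\lambda+\fu$, where $\lambda\in\ft$ has centralizer $\fl$ in $\fm$. It is thus a single $K$-orbit, isomorphic to $K/L$.

Acting by $k\in K$ at the output replaces $\phi$ with $\phi\circ k^{-1}$ and $\epsilon$ with $\lambda(k)^{-1}\epsilon$. It therefore replaces $\sigma$ with $\Ad^*_k\sigma$. Acting by $l\in L$ at an input multiplies both $\phi$ and $\epsilon$ by $\lambda(l)$. This proves (i).

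Let $\Omega$ be the $m$-th fiber power over $S$ of the regular locus of $\fk\times_{\fc_P}S$. Then $K^m\times S\too\Omega$ is a $J_K^{[m]}$-torsor, and $W_K\too\Omega$ is the principal $K$-bundle associated to it by the product map $J_K^{[m]}\too K$. In the same way, the locus $Z\s W_L\times_{\fl^m}\fk^m$ of points with regular inputs is a principal $L$-bundle over $\Omega$. The map $W_K\too Z$ is equivariant over $\Omega$, so it is a principal $U$-bundle. By (i), $\sigma$ trivializes this bundle. Each input $W_L\times_{\fl^m}\fk^m\too\fk$ is smooth, and the regular locus of $\fk$ is big by Lemma \ref{l:reg}(i). Hence $Z$ is big, proving (ii).

The first assertion of (iii) follows from (ii). The algebra $C$ contains $\cO(W_L)$, and it contains the coordinates of the legs because these come from $W_M$. It also contains the coordinates of $\sigma$, since $\phi$ is defined on $W_M$ and $\epsilon^{-1}\in\cO(W_L)$. These functions generate $\cO(W_K)$.
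\end{proof}

\section{Lagrangian relations beyond the regular locus}\label{s:closures}
We prove the first three parts of Main Theorem \ref{B} in Subsection \ref{ss:proofB}, and the fourth in Subsection \ref{ss:law}. Subsection \ref{ss:monoid} derives the monoid structure on the Grothendieck--Springer stack. The notation of Section \ref{s:splitting} remains in force.

\subsection{Proof of Main Theorem \ref{B}(i)--(iii)}\label{ss:proofB}
By symmetry, we may assume that $n\leq1$. First let $n=1$. All assertions can be checked on the local models, over charts to which Proposition \ref{p:split} applies.

The equality $C=\cO(W_K)$ and \eqref{e:closure} give $\oR=\hR$. This scheme is normal because $R$ is smooth and irreducible, so (i) holds. Both $\oR_\circ$ and $\hX_{P,\circ}$ are products of $\hW_L$ with an affine space, and the map between them is a map over $\hW_L$. Such a product is smooth at a point exactly when $\hW_L$ is smooth at its image. This proves (ii).

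For (iii), set $F\coloneqq\oR_{PQ}\times_{\hX_Q}\oR_{QQ'}$. It is affine over $\g_P^N$, and it contains $R_{PQ'}$ as an open subscheme by Main Theorem \ref{A}(ii). Apply Proposition \ref{p:split} to $Q\s Q'$, shrink $S$, and base change to $S$. This gives
$$\oR_{QQ',\circ}\cong(\hW_M\times_{\fm^m}\q^m)\times(U_Q/U_{Q'})\times\fu_{Q'}.$$
Since $\p=\fk\times_{\fm}\q$, we have $\oR_{PQ,\circ}=\hW_K\times_{\hW_M}\hX_{Q,\circ}$. Proposition \ref{p:split} for $P\s Q$ now yields
$$F_\circ=\hW_K\times_{\hW_M}\oR_{QQ',\circ}\cong(\hW_L\times_{\fl^m}\p^m)\times A,\qquad A\coloneqq U\times(U_Q/U_{Q'})\times\fu_{Q'}.$$
By Proposition \ref{p:split}(ii) and Lemma \ref{l:reg}(i), $R_{PQ',\circ}$ is the big open subset of $(W_L\times_{\fl^m}\p^m)\times A$ on which the inputs are $Q'$-regular. Hence $\cO(F_\circ)=\cO(R_{PQ',\circ})$, and $F=\hR_{PQ'}=\oR_{PQ'}$.

Now let $n=0$, so that $m\geq1$. Regard $X_P^{m,1}$ as a scheme over $\g$ via its output. At a point over $\Kos$, the last entry lies in $J_P$ and can be normalized to the identity. It follows that $X_P^{m,0}=X_P^{m,1}\times_\g\Kos$. Equivalently, $G\times X_P^{m,0}$ is the base change of $X_P^{m,1}$ along the smooth action map $G\times\Kos\too\g$. The same holds for $X_Q$ and $R$. It also holds for $\hX_P$, $\hX_Q$, and $\hR$, by flat base change and the affineness of $G\times S_P$ and $G\times S_Q$. This base change preserves closed embeddings, fiber products, and smooth loci. Parts (i)--(iii) for $n=0$ therefore follow from the case $n=1$. \qed

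\begin{remark}\label{r:cyl}
Composing one entry with the inverse of the other identifies $R_{PQ}^{1,1}$ with the restriction of $\cG_{PQ}$ to $\g_P^Q$. This restriction is big in the smooth variety $\cG_{PQ}$, which is affine over $\g_P^2$. Thus $\oR_{PQ}^{1,1}=\cG_{PQ}$. In particular, $\hX_P^{1,1}=\cG_P$ and $\oR_{PG}^{1,1}=T^*G\times_\g\g_P$.
\end{remark}

\subsection{Proof of Main Theorem \ref{B}(iv)}\label{ss:law}
The action of $\cG_{PQ}$ at each leg extends to $\hR$. Indeed, over a chart we have $\hR=G^N\times_{P^N}(\hW_K\times_{\fk^N}\p^N)$. An arrow $(g,x,g',x')$ exchanges the coordinates $(g',x')$ of a leg for $(g,x)$, and fixes the coordinate in $\hW_K$.

Let $k\geq0$ and $m\geq1$. Form $\oR^{k,1}\times_{\g_P}\oR^{m,1}$ using the output of the first factor and an input of the second. The $\cG_{PQ}$-invariant functions on this scheme form a sheaf on $\g_P^{k+m}$, via the remaining legs. Restricting to $R^{k,1}\times_{\g_P}R^{m,1}$ and descending along $\gamma$ maps this sheaf to the sheaf of functions on $\hR^{k+m-1,1}=\oR^{k+m-1,1}$. The \emph{gluing law} is the statement that this map is always an isomorphism. Taking $Q=P$ gives the gluing law for $\hX_P=\oR_{PP}$.

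We work over a chart and use primes for the second factor. By the description of the action, the map in question results from
$$r_K:\cO(\hW_K\times_{\fk}\hW_K')^K\too\cO(W_K\times_{\fk}W_K')^K$$
by adjoining polynomial variables. The same holds for $\hX_P$ and the analogous map $r_L$. It suffices to show that $r_K$ results from $r_L$ by adjoining polynomial variables.

Apply Proposition \ref{p:split} to both factors. The morphism $\sigma$ of the first factor is a $K$-equivariant map to $K/L$. Hence $K$-invariant functions are the same as $L$-invariant functions on its fiber over the base point. The glued input of the second factor is determined by the first factor, so this fiber is
$$(\hW_L\times_{\fl}\hW_L')\times\fu^{k+m-1}\times U.$$
By Proposition \ref{p:split}(i), $L$ acts trivially on the last two factors. The corresponding fiber in $W_K\times_{\fk}W'_K$ is the big open subset of $(W_L\times_{\fl}W_L')\times\fu^{k+m-1}\times U$ on which the remaining inputs are regular. Thus $r_K=r_L\otimes\mathrm{id}_{\cO(\fu^{k+m-1}\times U)}$. \qed

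\medskip

If $P=B$, then $W_L=T\times S$ is affine and $r_L$ is the identity.

\subsection{A monoid structure on the Grothendieck--Springer stack}\label{ss:monoid}
Consider the stack $\mathcal M\coloneqq[\g_B/G]=[\mathfrak b/B]$ over $\ft=S_B$. Its open substack $[\g_B^G/G]$ classifies torsors under the commutative group scheme $J_G\times_{S_G}\ft$. It is therefore a commutative group stack over $\ft$.

\begin{corollary}\label{c:monoid}
The group law of $[\g_B^G/G]$ extends to a commutative monoid structure on $\mathcal M$ over $\ft$, whose invertible objects are those of $[\g_B^G/G]$. Moreover, $R_{BG}^{m,0}$ is already closed in $X_B^{m,0}\times\hX_G^{m,0}$.
\end{corollary}

\begin{proof}
Take $(P,Q)=(B,G)$ in Proposition \ref{p:split}. Since $W_T=T\times S$, the inputs make $\oR_\circ$ a principal $B$-bundle over $\mathfrak b^{[m]}\times_{\ft}S$. Hence $\oR_{BG}^{m,1}$ is a $G^m$-equivariant principal $G$-bundle over $\g_B^{[m]}$. Together with the output, it defines a morphism $\mathcal M^{[m]}\too\mathcal M$. On regular elements, this is the product of torsors.

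The associativity, commutativity, and unit constraints of that product are isomorphisms between maps to $\mathcal M$. They are defined on big open subsets of the smooth varieties $\g_B^{[k]}$. They extend uniquely, since $\mathcal M$ has affine diagonal. Equivariance and the coherence identities hold by density.

Suppose that $x\in s+\fu_B$ is invertible. Multiplication by $x$ is then an autoequivalence of $\mathcal M_s$ that carries the unit to $x$. The centralizer of $x$ in $B$ thus has dimension $\ell$. Its $B$-orbit is open in $s+\fu_B$, so $x$ is $G$-regular. Finally, the inputs of a point of $\oR_{BG}^{m,0}=\oR_{BG}^{m,1}\times_\g\Kos$ multiply to the unit. They are therefore $G$-regular, and the point lies in $R_{BG}^{m,0}$.
\end{proof}

\section{Obstructions beyond the regular locus}\label{s:sharp}
This section proves Main Theorem \ref{C}. Subsection \ref{ss:sing} computes the normalization of the closure near a general point of a root hyperplane. Subsection \ref{ss:nogo} finds an obstruction to gluing over $0\in\g$.

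\subsection{Proof of Main Theorem \ref{C}(i)}\label{ss:sing}
Choose a simple root $\alpha$ of $L_Q$ that is not a root of $L_P$. Let $\ft_\alpha\s\ft=S_B$ be the open set on which no root other than $\pm\alpha$ vanishes. Its points are $P$-generic. Hence $\ft_\alpha\too S_P$ is \'etale, and over $\ft_\alpha$ we have $\hX_P=X_P\cong X_B$ by Lemma \ref{l:rho}(i). Closure commutes with flat base change, so we may assume that $P=B$ and work over $\ft_\alpha$. Choose a chart $S\too\ft_\alpha$ with $\kappa(s)=s+e_\alpha$, where $e_\alpha$ is a root vector, such that $\tau\coloneqq\alpha(s)$ vanishes somewhere on $S$.

Let $L_\alpha\s M$ be the Levi subgroup with roots $\pm\alpha$. Set $u_\alpha(z)\coloneqq\exp(ze_\alpha)$ and $B_\alpha\coloneqq u_\alpha(\IC)T$. Write $K=U'\rtimes B_\alpha$, where $U'$ is generated by the other positive root subgroups of $M$. For $b=u_\alpha(z)t$ and $a\coloneqq\alpha(t)$, we have
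\begin{equation}\label{e:rank1}
\Ad_b\kappa(s)=s+xe_\alpha,\qquad x=a-\tau z.
\end{equation}
The centralizer $J\coloneqq J_K$ is the subgroup $\{x=1\}$ of $B_\alpha\times S$. Hence
$$W_K=(U')^N\times W_\alpha,\qquad W_\alpha\coloneqq(B_\alpha^N\times S)/J^{m,n}.$$
Every element of $\fk$ over $s$ is uniquely of the form $\Ad_u(s+xe_\alpha)$ with $u\in U'$. The algebra $C$ of \eqref{e:closure} thus contains the coordinates of $(U')^N$ and the functions $x_1,\dots,x_N$. It is also $(U')^N$-stable. Therefore $\Spec C=(U')^N\times\Spec C_\alpha$, where $C_\alpha$ is the image of $C$ in $\cO(W_\alpha)$. We must show that $\Spec C_\alpha$ is singular.

We first compute $\cO(W_\alpha)$. The map $\theta\coloneqq t_1\cdots t_m(t_{m+1}\cdots t_N)^{-1}$ identifies $W_T$ with $T\times S$. The function $x_1\cdots x_m-\alpha(\theta)x_{m+1}\cdots x_N$ on $W_\alpha$ is divisible by $\tau$, by \eqref{e:rank1}. Calling the quotient $y$, we obtain a map from $W_\alpha$ to
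$$\Sigma\coloneqq\{(s,\theta,x,y)\in S\times T\times\IC^N\times\IC:\tau y=x_1\cdots x_m-\alpha(\theta)x_{m+1}\cdots x_N\}.$$
The singular points of this hypersurface are those at which $\tau$, $y$, two of $x_1,\dots,x_m$, and two of $x_{m+1},\dots,x_N$ vanish. Thus $\Sigma$ is normal, and it is singular because $m,n\geq2$. Let $\Sigma'\s\Sigma$ be the open set on which $(\tau,x_i)\neq(0,0)$ for all $i$. It is smooth and big.

We claim that $W_\alpha$ maps bijectively, and hence isomorphically, onto $\Sigma'$. For fixed $(s,x)$, the fiber of $W_\alpha$ is a $J_s$-torsor. If $\tau\neq0$, then $J_s\cong T$ and $\theta$ identifies this fiber with $T$. If $\tau=0$, then $J_s=\ker(\alpha)\times u_\alpha(\IC)$, $x_i=a_i$, and
$$y=-a_1\cdots a_m\Big(\sum_{i\leq m}z_i/a_i-\sum_{i>m}z_i/a_i\Big).$$
The two factors of $J_s$ then act simply transitively on the possible values of $\theta$ and $y$, respectively. This proves the claim, and so $\cO(W_\alpha)=\cO(\Sigma)$.

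We next show that $y^2\in C_\alpha$. The adjoint quotient $L_\alpha\too\mathrm{PGL}_2$ sends $b$ to $\left(\begin{smallmatrix}a&z\\0&1\end{smallmatrix}\right)$. The matrices $\left(\begin{smallmatrix}a&z\\0&a-\tau z\end{smallmatrix}\right)$ form a commutative algebra, which contains the matrices of elements of $J_s$ and is stable under the adjugate $f\mapsto f^\dagger$. For $g\in\mathrm{GL}_2$, let $f(g)$ be the element of this algebra with the same first row as $g$. Then $f(gj)=f(g)j$ for $j\in J_s$. Set
$$\Phi\coloneqq f(g_1)\cdots f(g_m)f(g_{m+1})^\dagger\cdots f(g_N)^\dagger\quad\text{and}\quad\psi\coloneqq\frac{(\Phi_{12})^2}{\det(g_1)\cdots\det(g_N)}.$$
The function $\psi$ is homogeneous of degree zero in each $g_i$, so it defines a function on $L_\alpha^N\times S$. An element of $J^{m,n}$ multiplies $\Phi$ by $\det(j_1\cdots j_m)$, and multiplies the denominator by the square of this number. Hence $\psi$ is invariant. On $B_\alpha^N\times S$, the identity $\tau\Phi_{12}=\Phi_{11}-\Phi_{22}$ gives $\Phi_{12}=-a_{m+1}\cdots a_N\,y$, so that $\psi=y^2/\alpha(\theta)$.

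Since $L_\alpha$ is reductive, the restriction $\cO(M^N)\too\cO(L_\alpha^N)$ has a linear section that commutes with right translations by $L_\alpha^N$. This section extends $\psi$ to a $J^{m,n}$-invariant function on $M^N\times S$, that is, to an element of $\cO(W_M)$. Thus $y^2\in C_\alpha$.

We have shown that $C_\alpha\s\cO(\Sigma)$ contains $\cO(S\times T)$, the $x_i$, $\tau y$, and $y^2$. The map $\Sigma\too\Spec C_\alpha$ is therefore finite and birational, so it is the normalization. As $\Sigma$ is singular, so is $\Spec C_\alpha$. \qed

\subsection{Proof of Main Theorem \ref{C}(ii)}\label{ss:nogo}
We first describe the schemes involved.

\begin{lemma}\label{l:twist}
Each leg $\hX_P^{2,0}\too\g_P$ is smooth, and $X_P^{2,0}$ is the preimage of $\g_P^P$ under either leg. If one leg of $b\in\hX_G^{2,0}$ is zero, then so is the other, and the stabilizer of $b$ in $G^2$ is the graph of an automorphism of $G$.
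\end{lemma}

\begin{proof}
Let $\iota$ be a Chevalley involution of $L$ that inverts $T$. The map $-\mathrm d\iota$ fixes $\ft$ pointwise, so it preserves the fibers of $\fl\too\fc_P$. \'Etale-locally on a chart, there is thus a map $c:S\too L$ with $\Ad_c(-\mathrm d\iota(\kappa))=\kappa$.

We claim that $c\,\iota(j)\,c^{-1}=j^{-1}$ on $J_L$. By density, we may assume that $\kappa(s)=\Ad_l(t)$ with $t\in\ft$ regular. Then $l^{-1}c\,\iota(l)\in T$ and $J_{L,s}=lTl^{-1}$, which gives the claim.

It follows that $(l_1,l_2)\mapsto(l_1,\iota(l_2)c^{-1})$ induces an isomorphism $W_L^{2,0}\cong W_L^{1,1}$. This isomorphism twists the second action by $\iota$ and the second leg by $-\mathrm d\iota$. The variety $W_L^{1,1}$ is the regular part of $L\times(\fl\times_{\fc_P}S)$, with legs $\Ad_l(x)$ and $x$. Hence $\hW_L^{1,1}=L\times(\fl\times_{\fc_P}S)$. All assertions now follow from \eqref{e:models}.
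\end{proof}

By the lemma, $\hX_P^{0,2}\times_{\g_P}\hX_P^{2,0}$ is a smooth variety in which $X_P^{0,2}\times_{\g_P}X_P^{2,0}$ is big. The map $\gamma$ therefore extends uniquely to a morphism from this variety to $\hX_P^{1,1}$. Gluing in Main Theorem \ref{C}(ii) is defined by these extensions for $P$ and $G$.

Suppose that $G^2$-stable subsets $\Lambda'\s\hX_P^{0,2}\times_{\g^2}\hX_G^{0,2}$ and $\Lambda\s\hX_P^{2,0}\times_{\g^2}\hX_G^{2,0}$ glue to $\oR^{1,1}_{PG}$, along the second leg of $\Lambda$. Set $o\coloneqq[e:0]\in\g_P$. Choose $(a',b')\in\Lambda'$ and $(a,b)\in\Lambda$ that glue to the identity arrow at $o$. The first leg of $b$ is zero, and hence so is the second. The second leg of $a$ then has the form $[g:0]$. After acting by $g^{-1}$ at the glued legs, we may assume that all legs of $a$ and $a'$ equal $o$.

By Lemma \ref{l:twist}, there is an automorphism $\vartheta$ of $G$ such that $(\vartheta(g),g)$ fixes $b$ for all $g\in G$. For $p\in P$, set $a_p\coloneqq(\vartheta(p),p)\cdot a$. Then $(a_p,b)\in\Lambda$, and the second leg of $a_p$ is still $o$. Hence $(\gamma(a',a_p),\gamma(b',b))\in\oR_{PG}^{1,1}$. By Remark \ref{r:cyl}, a point of $\oR_{PG}^{1,1}$ is determined by its output and its image in $T^*G$. Neither depends on $p$, so $\gamma(a',a_p)=\gamma(a',a)$.

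Comparing inputs gives $\vartheta(p)\in P$. Thus $\vartheta$ restricts to an automorphism of $P$. It preserves the character $\lambda=\det\Ad|_{\fu_P}$, since it preserves $U_P$. Now take a chart around $\chi_P(o)$ and consider the functions \eqref{e:eps} for $Q=G$. They extend to invertible functions on the schemes $\hX_{P,\circ}$. They are multiplicative under gluing, by definition on the regular locus and by density elsewhere. We conclude that
$$\epsilon(a)=\epsilon(a_p)=\lambda(\vartheta(p))\lambda(p)\,\epsilon(a)=\lambda(p)^2\epsilon(a)$$
for all $p\in P$. This is impossible, because $\lambda$ is a nontrivial character of the connected group $P\neq G$. \qed

\section{Lagrangian relations between multiplicative TQFTs}\label{s:mult}
We now assume that $G$ is simply-connected. Subsection \ref{ss:mstate} states the multiplicative results, and Subsection \ref{ss:mproof} proves them. Only Lemma \ref{l:Delta} needs a new idea.

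\subsection{The statement}\label{ss:mstate}
Replace $\g_P$ with $G\times_PP$, the cosets $x+\fu_P$ with $xU_P$, and $\Kos$ with a Steinberg slice. Then $\cG_P$ becomes the quasi-symplectic groupoid $\mathrm D(G)_{\mathcal C}$, and $X_P^{m,n}$ becomes the variety $\mathrm D(G)_{\mathcal C}^{m,n}$ of \cite[Section 9]{CM}. This variety carries a $2$-form and a moment map to $G^N$. Call a smooth subvariety of $X_P\times X_Q$ \emph{Lagrangian} if it has half the ambient dimension, and the two $2$-forms and the two moment maps agree on it.

\begin{theorem}\label{t:mult}
With these replacements, Main Theorems \ref{A}, \ref{B}, and \ref{C} hold. Corollary \ref{c:monoid} holds for the stack $[B/B]$ over $T$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:mult}}\label{ss:mproof}
We go through the inputs to the additive proofs. In the local models, the legs now take values in the groups $L$, $K$, and $M$. The decomposition $\p=\fl_P\times\fu_P$ is replaced by $P=L_P\times U_P$.

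\emph{Sections \ref{s:varieties} and \ref{s:regular}.} Every Levi subgroup has a simply-connected derived group. The classical facts of Subsection \ref{ss:reg} therefore hold for $L_P\too\Spec\cO(L_P)^{L_P}$, and centralizers of semisimple elements of $L_P$ are connected \cite{St1,St2}. The results quoted from \cite{CM} are replaced by Lemma 8.1(ii), Proposition 9.4, and Theorem 9.6 of that paper. The identity $\fu_O=\fu_P+\fu_Q$ becomes $U_O=U_PU_Q$. In Lemma \ref{l:rho}(iii), the distribution is the one tangent to the cosets of $U_P$. For Lemma \ref{l:rho}(ii), one takes $E$ to be the quasi-Hamiltonian space $G\times_{U_P}P$ of \cite[Proposition 8.3]{CM}. Its moment map condition again expresses the contraction of $\omega$ with each generating vector field of $G$ as the pullback of a fixed $1$-form on $G$. Together with invariance of $\omega$, this is all that the proof uses.

\emph{Lemma \ref{l:Delta}.} We may assume that $m\geq1$. Fix $s_0\in S$, and write the Jordan decomposition of $\kappa(s_0)\in M$ as $t\exp(x_0)$. Let $H$ be the centralizer of $t$ in $M$, so that $x_0$ is a regular nilpotent element of $\h$. The map
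$$M\times\h\too M,\qquad(g,x)\mapsto g\,t\exp(x)\,g^{-1}$$
is a submersion at $(e,x_0)$. Indeed, $\exp$ is a local isomorphism at $x_0$, and $1-\Ad_{\kappa(s_0)}$ is invertible on $\fm/\h$. Near $s_0$, we can thus write $\kappa(s)=g(s)\,t\exp(x(s))\,g(s)^{-1}$ with $g$ and $x$ holomorphic and $x(s)$ regular. Comparing dimensions gives $\mathrm{Lie}(J_{M,s})=\Ad_{g(s)}\h_{x(s)}$.

Apply Theorem \ref{t:FFR} to the $H$-module $V^*$. The operators $g(s)b(x(s))g(s)^{-1}$ commute with one another and with $\mathrm{Lie}(J_{M,s})$, and they have a cyclic vector. The proof of Lemma \ref{l:Delta} then gives a holomorphic germ $\Delta$ satisfying
\begin{equation}\label{e:linear}
\Delta_s(v)=v^{\otimes m}\quad\text{and}\quad\Delta_s\circ\zeta=\zeta^{(i)}\circ\Delta_s\quad\text{for all }\zeta\in\mathrm{Lie}(J_{M,s})\text{ and }1\leq i\leq m.
\end{equation}
Here $\zeta^{(i)}$ acts on the $i$-th tensor factor. Since $\mathrm{Lie}(J_M)$ is an algebraic vector bundle, \eqref{e:linear} is a finite linear system over the local ring $\cO_{S,s_0}$. The ring of holomorphic germs is faithfully flat over $\cO_{S,s_0}$, so the system has an algebraic solution near $s_0$. This solution satisfies the group identity of Lemma \ref{l:Delta} wherever $J_{M,s}$ is a torus. It does so everywhere by density, as $J_M$ is smooth over $S$.

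\emph{The rest of Sections \ref{s:splitting} and \ref{s:closures}.} These arguments use only the facts just established. The map $\sigma$ is defined by the same formula, and still takes values in $\fm^*$.

\emph{Section \ref{s:sharp}.} In Subsection \ref{ss:sing}, work over the set of $s\in T$ on which no root other than $\pm\alpha$ equals $1$. Take $\kappa(s)=u_\alpha(1)s$ and $\tau=\alpha(s)-1$. Then $b\,\kappa(s)\,b^{-1}=u_\alpha(a-\tau z)s$. This replaces \eqref{e:rank1}, and the remaining formulas are unchanged. In Subsection \ref{ss:nogo}, replace $-\mathrm d\iota$ with $x\mapsto\iota(x)^{-1}$, and replace $0\in\g$ with $e\in G$. \qed

\end{document}
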